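# A short proof of Smertnig's theorem on the Davenport constant and group algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G=C_p\oplus C_{pn}$ with $p$ prime, and let $K$ be a splitting field of $G$. Smertnig proved that $\mathsf d(G)=\mathsf d(G,K)$ if $p\le 3$, and that $\mathsf d(G)<\mathsf d(G,K)$ if $p\ge5$ and $n\ge2$. We give a short proof of both statements. The strict inequality follows from one pigeonhole count and the fact that a quadratic has at most two roots. A variant of the argument extends it to $C_m\oplus C_{mn}$ whenever $m\ge4$, $n\ge2$ and $\gcd(m,n,6)=1$.

## 1. Introduction

Let $G$ be a finite abelian group. Let $\mathsf d(G)$ be the maximal length of a sequence over $G$ with no nonempty zero-sum subsequence, so that $\mathsf d(G)+1$ is the Davenport constant. Let $K$ be a splitting field of $G$, that is, a field containing a root of unity of order $\exp(G)$. Let $\mathsf d(G,K)$ be the supremum of the lengths of sequences $g_1\cdots g_l$ over $G$ such that
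$$
(X^{g_1}-a_1)\cdots(X^{g_l}-a_l)\ne0\ \text{ in }K[G]\qquad\text{for all }a_1,\dots,a_l\in K^\times .
$$
If the sequence has no nonempty zero-sum subsequence, the coefficient of $X^0$ in this product is $\prod_i(-a_i)\neq0$. Hence $\mathsf d(G)\le\mathsf d(G,K)$.

### Known results

The use of such products goes back to van Emde Boas, Kruyswijk and Olson, whose work gives equality for cyclic groups (see [3, §5.5]). Gao and Li [2] proved equality for $C_2\oplus C_{2n}$ and conjectured it for all $G$. Smertnig extended their result and disproved the conjecture.

**Theorem 1** (Smertnig [8]). *Let $G=C_p\oplus C_{pn}$ with $p$ prime and $n\ge1$, and let $K$ be a splitting field of $G$.*

1. *If $p\le3$, then $\mathsf d(G)=\mathsf d(G,K)$.*
2. *If $p\ge5$ and $n\ge2$, then $\mathsf d(G)<\mathsf d(G,K)$.*

The proof in [8], the only earlier one I know of, goes through nine lemmas. It restates the problem as one of covering $n$ affine planes by lines. For part (2), a chain of inequalities reduces a hypothetical cover to one extremal configuration. That configuration is then excluded by inclusion–exclusion and the Cauchy–Davenport theorem.

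### What is new

* **Part (2) has a new proof** (§3). We keep Smertnig's covering viewpoint and his sequence, but count vertical lines instead of covered points. This immediately produces $p$ lines that cover three vertical lines, and two power sums show that they are parallel. The chain of inequalities, the extremal configuration, inclusion–exclusion and Cauchy–Davenport are no longer needed.
* **Part (1) becomes a short induction** (§4). It uses the same elementary covers as [8], whose argument builds on [2]. We treat all group elements at once, which removes the reduction to normal forms and the bookkeeping of their types.
* **The strict inequality extends to composite $m$** (Theorem 4 in §5). This is not needed for Theorem 1.

The only result we quote is the classical formula of Olson and Kruyswijk ([6]; see also [3, Theorem 5.8.3]), which [8] also uses:
$$
\mathsf d(C_m\oplus C_{mn})=(n+1)m-2\qquad(m\ge2,\ n\ge1).\tag{1}
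$$
It serves only to evaluate $\mathsf d(G)$.

Comparing power sums is a familiar device in work on Rédei's direction problem [7, 5] (see the survey [1]), and the idea of Lemma 3 comes from there. No theorem from that subject is used.

## 2. Products and coverings

Let $G=\langle e\rangle\oplus\langle f\rangle$, where $e$ has order $m\ge2$ and $f$ has order $mn$. For Theorem 1 only $m=p$ is needed. Fix $\zeta\in K^\times$ of order $mn$, and put
$$
\omega=\zeta^n,\qquad \mathbb Z_m=\mathbb Z/m\mathbb Z,\qquad \Omega=\{0,\dots,n-1\}\times\mathbb Z_m^2 .
$$
We view $\Omega$ as $n$ disjoint *planes*, indexed by $t$, each with coordinates $(x,y)$. Within a plane, a *column* is a line $x=c$, and a *non-vertical line* of *slope* $s$ is a line $y=sx+b$. A non-vertical line meets each column of its own plane exactly once. Families of lines are counted with multiplicity.

Writing $Y=X^e$ and $Z=X^f$, we have $K[G]=K[Y,Z]/(Y^m-1,\,Z^{mn}-1)$. Evaluate its elements at
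$$
(Y,Z)=(\omega^y,\ \zeta^t\omega^x),\qquad (t,x,y)\in\Omega .
$$
These points form an $m\times mn$ grid. Every element of $K[G]$ is represented by a polynomial of degree less than $m$ in $Y$ and less than $mn$ in $Z$. So it is zero exactly when it vanishes on this grid.

For $g=ue+vf$ with $u,v\in\mathbb Z$, the zero set of $X^g-a$ is
$$
V(g,a)=\{(t,x,y)\in\Omega:\ \zeta^{vt}\omega^{vx+uy}=a\}.
$$
Therefore
$$
\prod_i(X^{g_i}-a_i)=0\quad\Longleftrightarrow\quad\bigcup_iV(g_i,a_i)=\Omega.\tag{2}
$$

We need two observations about these sets.

**(A)** *If $m$ is prime, each $g\in G$ can be assigned a direction such that every line of that direction, in any plane, lies in $V(g,a)$ for some $a\in K^\times$.*

Indeed, take a direction along which the linear form $vx+uy$ is constant.

**(B)** *If $\gcd(v,n)=1$, then a nonempty $V(g,a)$ is the solution set of an equation $vx+uy=c$ in a single plane.*

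Indeed, $a$ determines the exponent $vt+n(vx+uy)$ modulo $mn$. Reducing modulo $n$ determines $t$, and then $vx+uy$ is determined modulo $m$.

## 3. The strict inequality

**Lemma 2.** *Let $n\ge2$. Suppose that $\Omega$ is covered by at most $(n-1)m-1$ columns and at most $2m$ non-vertical lines. Then some $m$ of these non-vertical lines lie in one plane and together cover more than $m/2$ of its columns.*

*Proof.* Call a column *free* if it is not one of the given columns. There are at least $m+1$ free columns, so at least two planes contain one. A free column is covered by the non-vertical lines, so its plane contains at least $m$ of them. Hence exactly two planes contain free columns, and each contains exactly $m$ of the non-vertical lines. One of the two has more than $m/2$ free columns. ∎

**Lemma 3.** *Let $p$ be prime. Suppose that $p$ lines $y=s_ix+b_i$ in $\mathbb F_p^2$ together cover three columns and have at most three distinct slopes. Then all their slopes are equal.*

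*Proof.* If the column at $x$ is covered, the $p$ values $s_ix+b_i$ run through $\mathbb F_p$. So each of the polynomials
$$
\sum_i(s_iT+b_i),\qquad \sum_i(s_iT+b_i)^2
$$
takes the same value at three points. Having degree at most two, both are constant. Thus $\sum_i s_i=\sum_i s_i^2=0$.

Choose $\beta,\gamma\ne s_1$ such that all slopes lie in $\{s_1,\beta,\gamma\}$, and let $k\ge1$ be the number of lines of slope $s_1$. In $\mathbb F_p$,
$$
k(s_1-\beta)(s_1-\gamma)=\sum_i(s_i-\beta)(s_i-\gamma)=\sum_is_i^2-(\beta+\gamma)\sum_is_i+p\beta\gamma=0 .
$$
Hence $p\mid k$, so $k=p$. ∎

**Proof of Theorem 1(2).** Let $m=p\ge5$ and $n\ge2$. Consider the sequence
$$
f^{\,(n-1)p-1}\,(e+f)^{p-1}\,(2e+f)^{p-1}\,(3e+f)^2,
$$
where exponents denote multiplicities. By (1), its length $(n+1)p-1$ exceeds $\mathsf d(G)$. It suffices to show that its product $\prod_i(X^{g_i}-a_i)$ is never zero.

Suppose the product is zero for some $a_i\in K^\times$. By (2) and (B), $\Omega$ is covered by at most $(n-1)p-1$ columns and at most $2p$ non-vertical lines. The latter have slopes among $-1,-\frac12,-\frac13$. These three slopes are distinct, and each occurs fewer than $p$ times.

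By Lemma 2, some $p$ of these lines cover more than $p/2$ columns of one plane, hence at least three. By Lemma 3 these $p$ lines have the same slope, a contradiction. ∎

## 4. The equality

**Proof of Theorem 1(1).** Let $m=p\in\{2,3\}$. We know that $\mathsf d(G)\le\mathsf d(G,K)$. By (1), it remains to show that every sequence of length $(n+1)p-1$ has a vanishing product, since every longer sequence then has one too. By (2) and (A), this follows from the next claim.

> *Given any list of $(n+1)p-1$ directions, one can cover $n$ planes by choosing, for each entry of the list, one line of that direction.*

There are $p+1$ directions in $\mathbb F_p^2$. We use induction on $n$.

Let $n=1$. Some direction occurs at least $p-1$ times: this is trivial for $p=2$, and for $p=3$ there are five entries and four directions. Use $p-1$ such entries for distinct parallel lines. There remain $p$ uncovered points and $p$ entries, and we put one line through each point.

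Let $n\ge2$. If some direction occurs at least $p$ times, cover one plane with $p$ parallel lines and apply induction. Otherwise
$$
3p-1\le(n+1)p-1\le(p+1)(p-1)=p^2-1 .
$$
This forces $p=3$ and $n=2$, with each of the four directions occurring exactly twice. Cover each of the two planes by the four lines through its origin. ∎

This completes the proof of Theorem 1.

## 5. An extension to composite $m$

Lemma 2 does not require $m$ to be prime. With a different sequence, Lemma 3 can be replaced by an argument that does not require it either.

**Theorem 4.** *Let $G=C_m\oplus C_{mn}$ with $m\ge4$, $n\ge2$ and $\gcd(m,n,6)=1$, and let $K$ be a splitting field of $G$. Then $\mathsf d(G)<\mathsf d(G,K)$.*

This contains Theorem 1(2) and also covers groups such as $C_4\oplus C_{12}$. To my knowledge the composite cases are new.

*Proof.* For $s=1,2,3,4$, use the Chinese remainder theorem to choose an integer $v_s\equiv s\pmod m$ that is congruent to $1$ modulo every prime dividing $n$ but not $m$. A prime dividing both $m$ and $n$ is at least $5$, so it does not divide $v_s$. Thus $\gcd(v_s,n)=1$.

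Put $h_s=v_sf-e$. By (B), each nonempty $V(h_s,a)$ is a line of slope $s$. The sequence
$$
f^{\,(n-1)m-1}\,h_1\,h_2^{\,m-1}\,h_3^{\,m-1}\,h_4
$$
has length $\mathsf d(G)+1$ by (1). Suppose it has a vanishing product. By (2) and Lemma 2, there are $m$ lines $y=s_ix+b_i$ in one plane that cover the columns at all $x\in F$, where $F\subseteq\mathbb Z_m$ and $|F|>m/2$. Their slopes, regarded as integers, form a subsequence of $1\cdot2^{m-1}\cdot3^{m-1}\cdot4$.

For each $x\in F$, the values $s_ix+b_i$ run through $\mathbb Z_m$. Since $|F|>m/2$, there is an $x$ with $x,x+1\in F$. Subtracting the sums of the values in these two columns gives $\sum_is_i\equiv0\pmod m$. (This is the easy half of a theorem of M. Hall [4].) Since $2m-1\le\sum_is_i\le3m+1$, the sum is $2m$ or $3m$.

If the sum is $2m$, the integers $s_i-2$ add up to zero and are not all zero. The only negative term available is a single $-1$, so the slopes are $1\cdot2^{m-2}\cdot3$. Symmetrically, if the sum is $3m$, the slopes are $2\cdot3^{m-2}\cdot4$.

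In both cases we have $m-2$ lines $y=sx+b_i$ with a common slope $s$, and a line $y=(s+1)x+b$. No two of our $m$ lines meet in a column indexed by $F$. Hence these $m-2$ intercepts $b_i$ are distinct, and the $m-2$ crossing positions $x=b_i-b$ lie outside $F$. Thus $|F|\le2\le m/2$, a contradiction. ∎
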